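# Sums and products along fractional powers: density and partition theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_1,\dots,f_k$ be linear combinations of non-integer positive powers of $t$, and let $[\cdot]$ denote rounding to the nearest integer. We prove the following.

- Every set of positive upper logarithmic density contains a configuration $\{x,\ xy,\ x+[f_1(y)],\dots,x+[f_k(y)]\}$ with $y\geq2$.
- For every finite colouring of $\mathbb N$ and every $n$ there are $x_1<\dots<x_n$ such that all products $\prod_{i\in I}x_i$ and all sums $x_j+\sum_{i\in F}[f_1(x_i)]$, $F\subset\{1,\dots,j-1\}$, have the same colour.

The first statement fails for every integer power. The second is the analogue for fractional powers of Hindman's conjecture on sums and products, and its additive part holds for an infinite sequence. Both rest on an ergodic theorem stating that multiplication by $y$ is asymptotically independent of the shifts by $[f_i(y)]$.

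## 1. Introduction

This paper adds multiplication to the Szemerédi-type theorems for non-polynomial Hardy field functions obtained in [F, BMR20, BMR]. We prove a density theorem that unites Szemerédi's theorem along fractional powers with a theorem of Davenport and Erdős, and a partition theorem for sums and products in any number of variables.

### 1.1. Combinatorial results

For $E\subset\mathbb N$ put $E/y=\{x:xy\in E\}$ and
$$\overline d_{\log}(E)=\limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac{1_E(n)}n .$$
We write $[x]=\lfloor x+1/2\rfloor$. Let $\mathcal V$ be the real linear span of the functions
$$t^c(\log t)^j,\qquad c\in(0,\infty)\setminus\mathbb N,\quad j\in\{0,1,2,\dots\}.$$
This space lies in Hardy's field of logarithmico-exponential functions. Our starting point is a pair of theorems, one multiplicative and one additive.

**Theorem 1.1** ([DE]). *If $\overline d_{\log}(E)>0$, then $E$ contains $\{x,xy\}$ for some $y\ge2$.*

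**Theorem 1.2** ([BMR, Corollary A1]). *If $f_1,\dots,f_k\in\mathcal V$, then every set of positive upper density contains a configuration $\{x,\ x+[f_1(y)],\dots,x+[f_k(y)]\}$.*

Can one pair $(x,y)$ serve in both? For linear shifts it cannot, because the odd numbers contain no triple $\{x,xy,x+y\}$. The closest positive result that we know of is Richter's [R]: if $Q\in\mathbb Z[t]$ and $Q(1)=0$, then every set of positive upper logarithmic density contains a pair $\{x+Q(y),xy\}$ with $x,y\geq2$. For functions in $\mathcal V$ the answer is yes, with no restriction.

**Theorem A.** *For all $k\in\mathbb N$ and $\delta>0$ there is $\eta(k,\delta)>0$ with the following property. If $f_1,\dots,f_k\in\mathcal V$ and $\overline d_{\log}(E)\ge\delta$, then there are arbitrarily large $y$ with*
$$\overline d_{\log}\big(\{x:\ x,\ xy,\ x+[f_1(y)],\dots,x+[f_k(y)]\in E\}\big)\ge \eta(k,\delta).$$
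*One can also require that $y$ has at most $4/\delta$ prime factors, counted with multiplicity, and that each $f_i(y)$ is arbitrarily close to an integer.*

**Corollary A1.** *Let $c>0$. Every set of positive upper logarithmic density contains a triple $\{x,xy,x+[y^c]\}$ with $y\geq 2$ if and only if $c$ is not an integer.*

**Corollary A2.** *If $c>0$ is not an integer and $\overline d_{\log}(E)>0$, then for each $k$ the set $E$ contains a progression $x,\ x+[y^c],\dots,x+k[y^c]$ together with $xy$, for some $y\geq2$.*

**Corollary A3.** *Let $f_1,\dots,f_k\in\mathcal V$ and $\overline d_{\log}(E)>0$. There are $y_1<y_2<\cdots$ such that, for each $n$, a set of $x$ of positive upper logarithmic density satisfies $\theta_1\circ\dots\circ\theta_n(x)\in E$ whenever each $\theta_j$ is the identity, multiplication by $y_j$, or addition of some $[f_i(y_j)]$.*

If $y$ is to lie in the set too, the natural setting is that of colourings. Hindman [H79] conjectured that every finite colouring of $\mathbb N$ admits $n$ numbers whose finite sums and finite products all have one colour. Moreira [M] obtained the pattern $\{x,x+y,xy\}$. Bowen and Sabok [BS] and Alweiss [A] treated $\mathbb Q$, and a proof over $\mathbb N$ has been announced in [O]. Those works concern linear or polynomial shifts, and we do not use their results. Here is the counterpart for $\mathcal V$.

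**Theorem B.** *Let $f_1,\dots,f_k\in\mathcal V$ and $n\in\mathbb N$. For every finite colouring of $\mathbb N$ there are arbitrarily large $x_1<\dots<x_n$ such that all the numbers*
$$\prod_{i\in I}x_i\qquad(\emptyset\ne I\subset\{1,\dots,n\})$$
*and*
$$x_j+\sum_{i<j}[g_i(x_i)]\qquad\big(1\le j\le n,\ \ g_i\in\{0,f_1,\dots,f_k\}\big)\tag{1.1}$$
*have the same colour.*

With $k=1$ and $f_1(t)=t$ this would be exactly Hindman's conjecture.

**Corollary B1.** *If $c>0$ is not an integer, then every finite colouring of $\mathbb N$ admits a monochromatic set $\{x,\ y,\ xy,\ x+[y^c]\}$ with $x>y\geq2$.*

The additive half of Theorem B has an infinite version, in the spirit of Hindman's finite sums theorem [H74].

**Theorem C.** *Let $f_1,\dots,f_k\in\mathcal V$. For every finite colouring of $\mathbb N$ there is an infinite sequence $x_1<x_2<\cdots$ for which all the numbers (1.1), $j\in\mathbb N$, have the same colour. Every syndetic set also contains such a configuration.*

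Our results do not cover all Hardy field functions, nor mixtures of $\mathcal V$ with polynomials; see Section 6.

### 1.2. Ergodic results

A mean $m$ on $\ell^\infty(\mathbb N)$ is *logarithmic* if, for all bounded $h$ and all $p\in\mathbb N$,
$$m(h(\cdot+1))=m(h),\qquad m(h(p\,\cdot))=p\,m(h1_{p\mathbb N}).$$
Every weak\* limit point of the logarithmic averages has these properties. We view $m$ as a measure on $\beta\mathbb N$ preserved by the shift $Tz=z+1$, and we write $T^nh=h\circ T^n$.

Let $m^n$ be the iterated mean on $\mathbb N^n$, in which the last variable is averaged first. Single out any one coordinate $z$, and let $\sigma$ denote the remaining ones. A *test function* is a family
$$\beta_w(z,\sigma)=A(z,\sigma)\,B(w,\sigma)\,\Gamma(wz,\sigma),\qquad w\in\mathbb N,$$
with $A,B,\Gamma$ bounded.

**Definition 1.3.** An ultrafilter $\omega$ on $\mathbb N$ *splits* for $m$ if
$$\lim_{w\to\omega}m^n(\beta_w\Psi_w)=\lim_{w\to\omega}m^n(\beta_w\Psi_\omega)\tag{1.2}$$
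for all $n$, all test functions, and all
$$\Psi_w(z)=\prod_{i=1}^k h_i(z+[f_i(w)]),\qquad f_i\in\mathcal V,\ h_i\in L^\infty(m).$$
Here $\Psi_\omega$ is the weak limit of $\Psi_w$ in $L^2(m)$ along $\omega$.

Thus a weak limit passes through a product, although both factors oscillate with $w$. *Recurrent* ultrafilters, defined in Section 2.3, are those along which Theorem 1.2 holds with uniform constants.

**Theorem D.** *Let $m$ be a logarithmic mean.*

1. *Every ultrafilter that contains all sets of logarithmic density $1$ splits for $m$.*
2. *There is a nonprincipal recurrent ultrafilter $\omega$ that splits for $m$, contains the set of products of two primes, and satisfies $\lim_{w\to\omega}m(E/w)=m(E)$ for all $E\subset\mathbb N$.*

### 1.3. Examples and counterexamples

**Example 1.4.** Upper density cannot be used in Theorem A, since Besicovitch [Be] found sets of positive upper density in which no element divides another. The bound $4/\delta$ has the right order. Indeed, the integers whose number of prime factors is divisible by $K$ have density $1/K$, and for this set $y$ needs at least $K$ prime factors.

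**Example 1.5.** Identity (1.2) fails for $f(t)=t$. Take $\alpha$ irrational and $h(z)=e^{2\pi i\alpha z^2}$. The functions $\Psi_w=h(\cdot+w)$ are orthonormal, so $\Psi_\omega=0$ for nonprincipal $\omega$. Yet $\overline{\Psi_w}(z)=\overline h(z)\,\overline h(w)\,e^{-4\pi i\alpha wz}$ is a test function.

**Example 1.6.** Theorem C fails for $f(t)=t^2$. Let $v$ be the $2$-adic valuation. Give all odd numbers one colour. Colour an even $x$ by the parity of $\lfloor\log_2v(x)\rfloor$ and by its binary digit in position $2v(x)$.

Suppose that all $x_j$ and $x_j+x_i^2$, $i<j$, have one colour. Then the $x_j$ are even. If $v(x_j)>2v(x_i)$ for some $i<j$, then $x_i$ and $x_j+x_i^2$ differ in the first component. Otherwise $v(x_i)=v(x_j)$ for some $i<j$, and then $x_j$ and $x_j+x_i^2$ differ in the second.

### 1.4. Outline of the paper

Section 2 collects the facts we need about means, limits and return sets. It constructs a logarithmic mean concentrated on all return sets at once. This is possible because return sets along non-polynomial functions are thick, a phenomenon found in [BMR20, BMR]. Section 3 derives the combinatorial results from Theorem D.

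Section 4 decomposes $\Psi_w$ into a finite-dimensional part, weakly null parts and a small error. It adapts an argument of Andreevski and Hernández [AH], which builds on Walsh [W].

Section 5 proves Theorem D. We eliminate $\Gamma(wz,\sigma)$ by inserting primes, as in the Daboussi–Kátai criterion [K] and in [R]. The main new step is Lemma 5.1: when $p\ll p'$, the shifts by $f(pw)$ can be frozen while those by $f(p'w)$ are averaged. Products of variables at separated scales and the insertion of primes also occur in the approach of [O]. Section 6 lists open questions.

## 2. Preliminaries

All systems $(X,\mu,T)$ are invertible probability preserving systems. Countably many functions generate a separable factor, so the theorems we quote apply to $(\beta\mathbb N,m,T)$.

### 2.1. Preliminaries on logarithmic means

We view $m^n$ as a measure on $\beta(\mathbb N^n)$. By its definition, $z$ has law $m$, the variables $z$ and $\sigma$ are independent, and
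$$m^n\big(H(pz,\sigma)\big)=p\,m^n\big(H1_{p\mid z}\big).\tag{2.1}$$
This identity extends to $H\in L^\infty(m^n)$. We write $h^{(p)}(z)=h(pz)$.

For primes $p$, the functions $\sqrt p\,(1_{p\mathbb N}-1/p)$ are orthogonal in $L^2(m)$ and have norm at most $1$. Bessel's inequality therefore gives a form of Elliott's inequality:
$$\sum_{p\text{ prime}}\frac1p\,|m(E/p)-m(E)|^2\le1.\tag{2.2}$$

### 2.2. Preliminaries on averages along $\mathcal V$

The space $\mathcal V$ is invariant under the dilations $D_\lambda f(t)=f(\lambda t)$. By Taylor's formula, for $a>0$ and $b\in\mathbb R$ there is an injective linear map $f\mapsto f^{a,b}$ of $\mathcal V$ with $f(at+b)-f^{a,b}(t)\to0$. Nonzero elements of $\mathcal V$ are equidistributed mod $1$ [Bo]. Hence
$$[f(aw+b)]=[f^{a,b}(w)]\quad\text{outside a set of density zero.}\tag{2.3}$$

Let $L$ be a finite-dimensional real normed space, and let $L_\rho$ be its ball of radius $\rho$. Denote by $\mathcal C(L)$ the linear span of the functions
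$$v\mapsto\int\prod_jT^{[\ell_j(v)]}h_j\,d\mu,$$
taken over all systems, bounded functions $h_j$ and linear forms $\ell_j$ on $L$. Taking products of systems shows that $\mathcal C(L)$ is an algebra closed under conjugation.

**Lemma 2.1.**

(a) *If $a_j\in\mathbb Z$ and $\sum a_j\ell_j=0$, then $\sum a_j[\ell_j]$ takes finitely many values, and the indicators of its level sets belong to $\mathcal C(L)$.*

(b) *For $\phi\in\mathcal C(L)$, the averages of $\phi(v)\prod_jT^{[\ell_j(v)]}h_j$ along any Følner sequence in $L$ converge in $L^2$, to a limit independent of the sequence.*

*Proof.* In (a) the sum is bounded, so it is determined by its residue modulo a large integer $q$. Functions of the residues of the $[\ell_j]$ arise from the rotation on $\mathbb Z/q\mathbb Z$.

For (b), passing to a product system reduces us to $\phi=1$. For a measure preserving flow $(S^t)$, the corresponding statement about $\prod_jS^{\ell_j(v)}h_j$ is known [BLM, Z]. Apply it to the suspension $S^t(x,\theta)=(T^{\lfloor\theta+t\rfloor}x,\{\theta+t\})$. For $|\theta-1/2|<\epsilon$ we have $\lfloor\theta+\ell_j(v)\rfloor=[\ell_j(v)]$ outside a set of $v$ of density $O(\epsilon)$. Average over these $\theta$ and let $\epsilon\to0$. ∎

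In particular, each $\phi\in\mathcal C(L)$ has a translation invariant mean $M_L\phi$. The convergence in (b) over the balls $v+L_\rho$ is uniform in $v$.

For $\mathbf f=(f_1,\dots,f_k)\in\mathcal V^k$, let $L(\mathbf f)\subset\mathbb R^k$ be the linear span of the vectors $\mathbf f(t)$. It is the annihilator of the linear relations among the $f_i$. So it does not change when $\mathbf f$ is replaced by $D_\lambda\mathbf f$ or by $\mathbf f^{a,b}$.

**Proposition 2.2.** *Let $\mathbf f\in\mathcal V^k$, $L=L(\mathbf f)$ and $\phi\in\mathcal C(L)$. The average of $\phi(\mathbf f(w))$ over the integers $w\le N$ tends to $M_L\phi$, and so does its average over the primes $w\leq N$.*

*Proof.* For the integers this is implicit in [BMR]. We use two results from there, for functions $g_j$ that are linear or belong to $\mathcal V$.

- [BMR, Theorem 4.2]: Suppose that the $g_j$ and their differences are unbounded, that $g_r$ has maximal growth, and that all Host–Kra seminorms of $h_r$ vanish. Then the averages of $\prod_jT^{[g_j(w)]}h_j$ tend to $0$, with arbitrary bounded weights.
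- [BMR, Corollary 5.11]: Suppose that $g_1,\dots,g_r\in\mathcal V$ are linearly independent, and that $b_1,\dots,b_r$ are commuting elements of a connected, simply connected nilpotent Lie group acting on a nilmanifold. Then $b_1^{g_1(w)}\cdots b_r^{g_r(w)}x$ is equidistributed in the closure of the corresponding $\mathbb R^r$-orbit of $x$.

We may assume that $\phi(v)=\int h_0\prod_jT^{[\ell_j(v)]}h_j\,d\mu$ with distinct nonzero forms $\ell_j$, and that $T$ is ergodic. Put $g_j=\ell_j\circ\mathbf f$.

Suppose that all Host–Kra seminorms of some $h_j$, $j\geq1$, vanish. The first result shows that the average of $\phi(\mathbf f(w))$ tends to $0$. (If $g_j$ does not have maximal growth, first compose with $T^{-[g_r(w)]}$ for a $g_r$ that does, and absorb the rounding errors in the weights.)

Also $M_L\phi=0$ in this case. To see this, choose $v_0$ with the $\ell_j(v_0)$ distinct and nonzero. By the first result, the average of $\phi(v+wv_0)$ over $w$ tends to $0$ for every $v$. Now average over $v\in L_\rho$ and use the uniformity in Lemma 2.1.

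By the Host–Kra structure theorem and approximation, we may therefore assume that the system is a nilsystem and that the $h_j$ are continuous. As in [BMR, Sections 5.1 and 5.4], embed it in a nilflow $(b^t)$ with an extra circle coordinate that records fractional parts. Apply the second result to a basis of the span of the $f_i$. It shows that $(b^{g_j(w)}x)_j$ is equidistributed in the closure of $\{(b^{\ell_j(v)}x)_j:v\in L\}$. The $L$-orbit is itself equidistributed in this closure. The discontinuities caused by rounding have measure zero, because $\ell_j\ne0$. This proves the claim for the integers.

By (2.3), the limit along every progression $Ww+b$ is again $M_L\phi$. By a theorem of Koutsogiannis and Tsinas [KT, Theorem 1.1], if such averages have the same limit along all progressions, then they have that limit along the primes. ∎

### 2.3. Return sets

We use the IP Szemerédi theorem with a uniform constant [FK85, FK91]. For all $k$ and $\delta>0$ there is $\kappa(k,\delta)>0$ with the following property. For every system, every $G$ with $\mu(G)\ge\delta$, and every infinite sequence in $\mathbb Z^k$, some nonempty finite sum $(n_1,\dots,n_k)$ of distinct terms of the sequence satisfies
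$$\mu\Big(G\cap\bigcap_iT^{-n_i}G\Big)\ge2\kappa(k,\delta).$$

A *return set* is a set of the form
$$R(G,\delta,\mathbf f)=\Big\{w:\mu\Big(G\cap\bigcap_{i=1}^kT^{-[f_i(w)]}G\Big)>\kappa(k,\delta)\Big\},\qquad\mu(G)\ge\delta,\quad\mathbf f\in\mathcal V^k.$$
An ultrafilter is *recurrent* if it contains all return sets. The rotation on $\mathbb Z/d\mathbb Z$ shows that $\{w:d\mid[f(w)]\}$ is a return set for every $f\in\mathcal V$.

**Lemma 2.3.** *Let $R$ be a finite intersection of return sets. There is $\theta>0$ such that, for every $p\in\mathbb N$, the set $R/p$ has lower density at least $\theta$, both in the integers and relative to the primes.*

*Proof.* Concatenate the tuples involved into one tuple $\mathbf f$, and put $L=L(\mathbf f)$. Then
$$R=\{w:c_j(\mathbf f(w))>\kappa_j\text{ for all }j\},$$
where the $c_j\in\mathcal C(L)$ are the corresponding measures of intersections.

Every sequence in $L$ has a sequence of block sums whose coordinates approach the integers so fast that rounding is additive on its finite sums. Hence each set $\{c_j\ge2\kappa_j\}$ is IP\* in $L$. By Hindman's theorem their intersection $Q$ is IP\* as well. So finitely many translates of $Q$ cover $L$, and $Q$ has positive lower density.

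Let $F$ be a continuous $[0,1]$-valued function of $(c_j)_j$ that equals $1$ on $Q$ and vanishes unless $c_j>\kappa_j$ for all $j$. Then $F$ is a uniform limit of elements of $\mathcal C(L)$, and $\theta=M_LF>0$. Apply Proposition 2.2 to $D_p\mathbf f$. ∎

**Proposition 2.4.** *There is a logarithmic mean $m$ such that every ultrafilter in its support is recurrent and contains all sets of logarithmic density $1$.*

*Proof.* Let $\mathcal K$ be the set of ultrafilters with these two properties. It is closed, and it is nonempty by Lemma 2.3. By (2.3), the sets $R(G,\delta,\mathbf f)-1$ and $R(G,\delta,\mathbf f^{1,1})$ differ by a set of density zero. So $\mathcal K$ is shift invariant, and the compact convex set $\mathcal M$ of shift invariant means supported on $\mathcal K$ is nonempty.

For $p\in\mathbb N$ put $(S_pm)(E)=p\,m(pE)$. We have
$$p\,R(G,\delta,\mathbf f)=p\mathbb N\cap R(G,\delta,D_{1/p}\mathbf f).$$
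Moreover, dilation preserves sets of logarithmic density zero. Hence $S_p$ maps $\mathcal M$ into itself. The maps $S_p$ are continuous and affine, and they commute. By the Markov–Kakutani theorem they have a common fixed point, which is a logarithmic mean. ∎

## 3. Proofs of the combinatorial results

We assume Theorem D throughout this section. The next proposition adds shifts to a multiplicative configuration that is already present.

**Proposition 3.1.** *Let $\omega$ be recurrent and split for $m$. Let $G\subset\mathbb N$, and let $\beta_w$ be a test function with $0\le\beta_w\le1_G(z)$ and $\lim_{w\to\omega}m^n(\beta_w)\ge\gamma>0$. Then for every $\mathbf f\in\mathcal V^k$,*
$$\lim_{w\to\omega}m^n\Big(\beta_w\prod_{i=1}^k1_G(z+[f_i(w)])\Big)\ge\frac\gamma2\,\kappa(k,\gamma/2).$$

*Proof.* Let $\Psi_w$ be the product of the shifted indicators. Let $\bar\beta$ be the conditional expectation, given $z$, of the weak limit of $\beta_w$ in $L^2(m^n)$. By (1.2), the limit in question equals $\int\bar\beta\,\Psi_\omega\,dm$.

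The set $G'=\{\bar\beta\ge\gamma/2\}$ has measure at least $\gamma/2$, and it lies in $G$ up to a null set. Since $R(G',\gamma/2,\mathbf f)\in\omega$, we have $\int_{G'}\Psi_\omega\,dm\ge\kappa(k,\gamma/2)$. As $\Psi_\omega\geq0$, the claim follows. ∎

*Proof of Theorem A.* Choose a limit point $m$ of the logarithmic averages with $m(E)=\delta'\ge\delta$, and take $\omega$ from Theorem D(2). Let $J=\lceil2/\delta'\rceil-1$. Write $\operatorname{Lim}$ for the iterated limit $\lim_{w_1\to\omega}\cdots\lim_{w_J\to\omega}$. Put
$$E_j=E/(w_{j+1}\cdots w_J),\qquad0\le j\le J.$$
Since $\omega$ preserves the measure of every set, $\operatorname{Lim}m(E_j)=\delta'$. For the same reason, when $i<j$,
$$\operatorname{Lim}m(E_i\cap E_j)=\operatorname{Lim}m\big(E\cap E/(w_{i+1}\cdots w_j)\big).$$
By the Cauchy–Schwarz inequality applied to $\sum_j1_{E_j}$, one of these limits exceeds $\delta^2/2$. Fixing $w_{i+1},\dots,w_{j-1}$, we obtain a product $y'$ of at most $2J-2$ primes such that
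$$\lim_{w\to\omega}m\big(E\cap E/(y'w)\big)>\delta^2/2.$$

Apply Proposition 3.1 with $n=1$, $G=E$, $\beta_w(z)=1_E(z)1_E(y'wz)$ and the tuple $D_{y'}\mathbf f$. For all $w$ in a member of $\omega$, the number $y=y'w$ satisfies
$$m\big(\{x:x,\ xy,\ x+[f_1(y)],\dots,x+[f_k(y)]\in E\}\big)\ge\frac{\delta^2}8\,\kappa(k,\delta^2/4).$$
The left side is at most the upper logarithmic density of the same set.

We may take $w$ to be a large product of two primes, so that $y$ has at most $2J\le4/\delta$ prime factors. For any given $d$, we may also assume that $d\mid[d\,f_i(y'w)]$ for all $i$. Then each $f_i(y)$ lies within $1/(2d)$ of an integer. ∎

Corollary A1 follows by taking $f_1=t^c$; for integer $c$ the odd numbers are a counterexample. For Corollary A2 take $f_j=jt^c$, with $y^c$ at distance less than $1/(2k)$ from an integer. Corollary A3 follows by applying Theorem A repeatedly, each time to the set of $x$ produced in the previous step.

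*Proof of Theorem B.* Let $m$ be the mean from Proposition 2.4. By Theorem D(1), every ultrafilter in its support is recurrent and splits for $m$.

**Step 1: the products.** For large $N$, every colouring of the subsets of $\{1,\dots,N\}$ with the given number of colours admits disjoint nonempty sets $\alpha_1,\dots,\alpha_n$ with the following properties:

- all their nonempty unions have one colour;
- $\max\alpha_1<\dots<\max\alpha_n$;
- every element of $\bigcup_j\alpha_j$ other than these $n$ maxima is smaller than $\max\alpha_1$.

Indeed, Ramsey's theorem gives a large set on which the colour of a subset depends only on its size. Folkman's theorem gives $n$ sizes whose nonempty sums have one colour. We then place sets of these sizes in the required order.

For each $(z_1,\dots,z_N)\in\mathbb N^N$, colour $\alpha$ by the colour of $\prod_{i\in\alpha}z_i$. One family $(\alpha_j)$ and one colour class $C$ work on a set of positive $m^N$-measure. The variables indexed by non-maximal elements precede all the maxima in the iterated mean, so we can fix them. After renaming the remaining variables, we obtain $d_1,\dots,d_n\in\mathbb N$ such that, with $x_j=d_jz_j$,
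$$m^n\Big(\Big\{(z_1,\dots,z_n):\prod_{j\in I}x_j\in C\text{ for all }I\ne\emptyset\Big\}\Big)>0.\tag{3.1}$$

**Step 2: the sums.** We choose $z_1,z_2,\dots$ in turn. Given $z_1,\dots,z_{i-1}$, let $\Omega_i$ be the set of $(z_i,\dots,z_n)$ for which all the products lie in $C$ and
$$x_j+\sum_{l<\min(i,j)}[g_l(x_l)]\in C\qquad\text{for all }j\le n\text{ and all }g_l\in\{0,f_1,\dots,f_k\}.\tag{3.2}$$
We maintain that $m^{n-i+1}(\Omega_i)>0$. For $i=1$ this is (3.1), and for $i=n$ any large point of $\Omega_n$ proves the theorem.

Let $i<n$ and write $w=z_i$. For $j>i$, condition (3.2) says that $z_j$ belongs to a certain set $G_j\subset\mathbb N$. There is an ultrafilter $\omega$ in the support of $m$ along which the $m^{n-i}$-measure of the $w$-section of $\Omega_i$ has positive limit.

For $j=i+1,\dots,n$ in turn, we apply Proposition 3.1 with $z=z_j$ and $G=G_j$, in order to add the conditions
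$$z_j+\big[f_l(d_iw)/d_j\big]\in G_j,\qquad1\le l\le k.\tag{3.3}$$
At each application, the indicator of the conditions imposed so far is a test function:

- products involving both $w$ and $z_j$ depend on them only through $wz_j$, and they form $\Gamma$;
- the other conditions involving $z_j$ do not involve $w$, and they form $A$;
- all remaining conditions, including the earlier instances of (3.3), form $B$.

So after these applications the measure of the section still has positive limit along $\omega$.

Choose a large $w$ for which this measure is positive and $d_j\mid[f_l(d_iw)]$ for all $j$ and $l$. Then
$$d_j\big(z_j+[f_l(d_iw)/d_j]\big)=x_j+[f_l(x_i)].$$
Hence (3.3) yields (3.2) with $i+1$ in place of $i$, and $m^{n-i}(\Omega_{i+1})>0$. ∎

Corollary B1 is the case $n=2$.

*Proof of Theorem C.* Let $m$ be the mean from Proposition 2.4. Some colour class has positive $m$-measure, and so does every syndetic set. Call such a set $E_1$.

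Suppose that $m(E_j)>0$. The return set $R(E_j,m(E_j),\mathbf f)$ has $m$-measure $1$, so it contains a large $x_j\in E_j$. Then
$$E_{j+1}=E_j\cap\bigcap_i\big(E_j-[f_i(x_j)]\big)$$
has positive measure. Adding to $x_j\in E_j$ the terms $[g_{j-1}(x_{j-1})],\dots,[g_1(x_1)]$, in this order, takes it through $E_{j-1},\dots,E_1$. ∎

## 4. Structured and weakly null products

Fix a system and a subspace $L\subset\mathbb R^k$. A *product over $I\subset\{1,\dots,k\}$* is a map
$$\Psi(v)=h_0\prod_{i\in I}T^{[v_i]}h_i,\qquad v\in L,$$
with bounded $h_i$. It is *weakly null* if $M_L|\langle\Psi(v),u\rangle|^2=0$ for every $u\in L^\infty$.

**Lemma 4.1.** *For every product $\Psi$ and every $\epsilon>0$ there are finitely many bounded functions $\phi_j:L\to\mathbb C$ and products $\Psi_j$, each of them constant in $v$ or weakly null, such that*
$$\sup_{v\in L}\Big\|\Psi(v)-\sum_j\phi_j(v)\Psi_j(v)\Big\|_2\le\epsilon.$$

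*Proof.* We use induction on $|I|$, the case $I=\emptyset$ being trivial. Fix $l\in I$.

Call $h\in L^\infty$ *reducible* if $v\mapsto T^{[v_l]}h$ can be approximated in $L^2$, uniformly in $v$, by finite sums of products over $I\setminus\{l\}$ with bounded coefficients. The reducible functions form a unital algebra closed under conjugation and under bounded $L^2$-limits. So they constitute $L^\infty(\mathcal A)$ for some $\sigma$-algebra $\mathcal A$.

If $h_l$ is $\mathcal A$-measurable, the induction hypothesis applies. It therefore suffices to show that $\Psi$ is weakly null when $\mathbb E(h_l\mid\mathcal A)=0$.

Let $u\in L^\infty$ and put $\phi(v)=\langle\Psi(v),u\rangle$, so that $\phi\in\mathcal C(L)$. Let $u^*$ be the limit of the averages over $\tau\in L$ of
$$\overline{\phi(\tau)}\;T^{-[\tau_l]}\Big(\bar u\,h_0\prod_{i\in I\setminus\{l\}}T^{[\tau_i]}h_i\Big).$$
This limit exists along every Følner sequence. Indeed, Lemma 2.1(a) lets us replace $[\tau_i]-[\tau_l]$ by $[\tau_i-\tau_l]$ and $-[\tau_l]$ by $[-\tau_l]$, and then Lemma 2.1(b) applies. We have $M_L|\phi|^2=\int h_lu^*\,d\mu$, so it remains to see that $u^*$ is reducible.

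For large $\rho$ and all $v$, the function $u^*$ is close in $L^2$ to the average over $v+L_\rho$. Apply $T^{[v_l]}$ to this average. The term indexed by $v+\tau$ becomes
$$\overline{\phi(v+\tau)}\;T^{e_0}(\bar uh_0)\prod_{i\in I\setminus\{l\}}T^{[v_i]}T^{e_i}h_i,$$
where
$$e_0=[v_l]-[v_l+\tau_l],\qquad e_i=e_0+[v_i+\tau_i]-[v_i].$$
For $\tau\in L_\rho$ these integers are bounded independently of $v$. Grouping the terms according to $(e_0,(e_i))$ gives a finite sum of the required form. ∎

Now take the system $(\beta\mathbb N,m,T)$. An *error sequence* is a sequence
$$\Delta(w)=\big|m^n\big(\beta_w\cdot\Psi(\mathbf f(w))\big)\big|,$$
where $\mathbf f\in\mathcal V^k$, $\Psi$ is a weakly null product on $L(\mathbf f)$, and $\beta_w$ is a test function. All the functions involved are assumed to be bounded by $1$.

**Lemma 4.2.** *If every error sequence tends to $0$ along $\omega$, then $\omega$ splits for $m$.*

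*Proof.* Apply Lemma 4.1 to the product in Definition 1.3, and put $v=\mathbf f(w)$. Let
$$u=\sum_j\Big(\lim_{w\to\omega}\phi_j(\mathbf f(w))\Big)\Psi_j,$$
where the sum runs over the constant products.

By hypothesis, the weakly null products contribute nothing to the left side of (1.2). That side therefore equals $\lim_{w\to\omega}m^n(\beta_wu)+O(\epsilon)$.

Test functions that depend only on $z$ show that the weakly null products tend weakly to $0$ along $\omega$. So $\|\Psi_\omega-u\|_2\le\epsilon$. Let $\epsilon\to0$. ∎

## 5. Proof of Theorem D

In this section $\overline{\mathbb E}_w$ denotes the upper limit of the averages over $w\le N$. Every statement involving it holds both when $w$ runs through the integers and when it runs through the primes.

### 5.1. Separating two dilates

**Lemma 5.1.** *Let $\mathbf f\in\mathcal V^k$, and let $\Psi$ be a weakly null product on $L=L(\mathbf f)$, bounded by $1$. For $p,p'\in\mathbb N$ put*
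$$\Phi_w=\Psi(\mathbf f(pw))^{(p')}\cdot\overline{\Psi(\mathbf f(p'w))^{(p)}}.$$
*For every $p$ and every $\epsilon>0$ there is $p_0$ such that*
$$\overline{\mathbb E}_w|\langle\Phi_w,u\rangle|^2\le\epsilon\qquad\text{for all }p'\ge p_0\text{ and all }u\text{ with }\|u\|_{L^2(m)}\le1.$$

*Proof.* By density we may assume that $u$ is bounded. Put $L'=L(D_p\mathbf f,D_{p'}\mathbf f)\subset L\times L$ and
$$F(v,v')=\Big|\Big\langle\Psi(v)^{(p')}\,\overline{\Psi(v')^{(p)}},u\Big\rangle\Big|^2.$$
For $q\in\{p,p'\}$ and $s\in\mathbb R$ we have
$$(T^{[s]}h)^{(q)}=T^{[s/q]}\big((T^rh)^{(q)}\big),\qquad r=[s]-q[s/q].$$
So $F\in\mathcal C(L')$ by Lemma 2.1(a). By Proposition 2.2, the quantity to be estimated equals $M_{L'}F$.

*Choice of a window.* Write $\Theta(v)=\Psi(v)^{(p)}$. By (2.1),
$$\langle\Theta(v),\Theta(\tilde v)\rangle=p\,\big\langle\Psi(v),1_{p\mathbb N}\Psi(\tilde v)\big\rangle.$$
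The squared modulus of this function lies in $\mathcal C(L\times L)$. For each $\tilde v$ its mean over $v$ is $0$, because $\Psi$ is weakly null. Its mean over $L\times L$ does not depend on the Følner sequence, so it is $0$ too. Hence there is $\rho$, independent of $p'$, such that
$$\mathbb E_{\tau,\tilde\tau\in L_\rho}|\langle\Theta(v'+\tau),\Theta(v'+\tilde\tau)\rangle|^2\le\epsilon^2/4\qquad\text{for all }v'\in L.$$
The norm of a covariance operator is at most its Hilbert–Schmidt norm. Therefore
$$\mathbb E_{\tau\in L_\rho}|\langle\Theta(v'+\tau),u'\rangle|^2\le\epsilon/2\qquad\text{for all }v'\in L\text{ and all }\|u'\|_2\le1.\tag{5.1}$$

*Freezing the slower dilate.* The $f_i$ lie in a finite-dimensional dilation invariant space $U\subset\mathcal V$. The matrix entries of $D_\lambda$ on $U$ are linear combinations of terms $\lambda^c(\log\lambda)^j$ with $c>0$. So $D_\lambda\to0$ on $U$ as $\lambda\to0$. We have
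$$L=\{s(\mathbf f):s\in U^*\},\qquad L'=\{(s(D_{p/p'}\mathbf f),s(\mathbf f)):s\in U^*\}.$$
Fix a linear map $\tau\mapsto s_\tau$ from $L$ to $U^*$ with $s_\tau(\mathbf f)=\tau$, and put $\Lambda\tau=s_\tau(D_{p/p'}\mathbf f)$. Then $(\Lambda\tau,\tau)\in L'$ for all $\tau\in L$, and $\|\Lambda\|\to0$ as $p'\to\infty$. By translation invariance,
$$M_{L'}F=M_{L'}\Big(\mathbb E_{\tau\in L_\rho}F(v+\Lambda\tau,v'+\tau)\Big).$$

Each coordinate of $v$ either vanishes identically on $L$ or is equidistributed mod $1$ on $L'$. So outside a set of $(v,v')$ of density $O(k\rho\|\Lambda\|)$, we have $\Psi(v+\Lambda\tau)=\Psi(v)$ for all $\tau\in L_\rho$. At such points, (5.1) with $u'=\bar u\,\Psi(v)^{(p')}$ bounds the inner average by $\epsilon/2$. Since $F\le1$, we conclude that
$$M_{L'}F\le\epsilon/2+O(k\rho\|\Lambda\|),$$
which is at most $\epsilon$ for large $p'$. ∎

### 5.2. Inserting primes

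For a finite set $P$ of primes put $S=\sum_{p\in P}1/p$. Let $\mathbb E_{p\in P}$ denote the average with weights $1/(pS)$.

**Lemma 5.2.** *Given finitely many error sequences and $\eta>0$, there is a finite set $P$ of primes with $S\ge1/\eta$ such that each of these sequences $\Delta$ satisfies*
$$\overline{\mathbb E}_w\,\mathbb E_{p\in P}\,\Delta(pw)\le\eta.$$

*Proof.* After absorbing a unimodular function of $w$ into $B$, we may drop the absolute value in the definition of $\Delta$. By (2.1),
$$\mathbb E_{p\in P}\Delta(pw)=m^n\Big(\Gamma(wz,\sigma)\,\frac1S\sum_{p\in P}1_{p\mid z}\,B(pw,\sigma)\,A(z/p,\sigma)\,\Psi(\mathbf f(pw))(z/p)\Big).$$
Use the Cauchy–Schwarz inequality to remove $\Gamma$, and expand the square. The diagonal terms contribute at most $1/S$. In the other terms we apply (2.1) with the modulus $pp'$. This gives
$$\big(\mathbb E_{p\in P}\Delta(pw)\big)^2\le\frac1S+\frac1{S^2}\sum_{p\ne p'}\frac{|K_{p,p'}(w)|}{pp'},\tag{5.2}$$
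where, with $\Phi_w$ as in Lemma 5.1,
$$K_{p,p'}(w)=m^n\Big(B(pw,\sigma)\overline{B(p'w,\sigma)}\;A(p'z,\sigma)\overline{A(pz,\sigma)}\;\Phi_w(z)\Big).$$

The variables $z$ and $\sigma$ are independent. So the conditional expectation of $A(p'z,\sigma)\overline{A(pz,\sigma)}$ on the $\sigma$-algebra they generate has a Schmidt decomposition
$$\sum_i\lambda_i\,\overline{u_i(z)}\,u_i'(\sigma),\qquad\sum_i\lambda_i^2\le1,$$
with orthonormal families $(u_i)$ and $(u_i')$ that do not depend on $w$. By Bessel's inequality in the variable $\sigma$,
$$|K_{p,p'}(w)|^2\le\sum_i\lambda_i^2\,|\langle\Phi_w,u_i\rangle|^2.$$
Lemma 5.1 now shows that $\overline{\mathbb E}_w|K_{p,p'}(w)|\le\sqrt\epsilon$ whenever $p'\ge p_0(p,\epsilon)$. We also have $|K_{p',p}|=|K_{p,p'}|\le1$.

Choose successive blocks of primes $P_1,\dots,P_J$, each with sum of reciprocals between $1$ and $2$. Place each block beyond the thresholds $p_0(p,\epsilon)$ of all primes $p$ in earlier blocks, for all the given error sequences. Let $P$ be the union of the blocks, so that $S\ge J$.

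Pairs from the same block contribute at most $4/J$ to (5.2). Hence
$$\overline{\mathbb E}_w\big(\mathbb E_{p\in P}\Delta(pw)\big)^2\le5/J+\sqrt\epsilon.$$
Take $J$ large and $\epsilon$ small. ∎

### 5.3. Completing the proof

*Proof of Theorem D(1).* Let $\Delta$ be an error sequence, and take $P$ from Lemma 5.2. Denote the logarithmic average over $w\le N$ by $\mathbb E^{\log}$. The Turán–Kubilius computation gives
$$\mathbb E^{\log}\Big|\frac1S\sum_{p\in P}1_{p\mid w}-1\Big|^2\le\frac1S+o(1).$$
Moreover, $\mathbb E^{\log}\big(1_{p\mid w}\Delta(w)\big)=\frac1p\,\mathbb E^{\log}\Delta(pw)+o(1)$. Therefore
$$\limsup_{N\to\infty}\mathbb E^{\log}\Delta(w)\le S^{-1/2}+\limsup_{N\to\infty}\mathbb E^{\log}\,\mathbb E_{p\in P}\Delta(pw)\le\sqrt\eta+\eta.$$
As $\eta$ is arbitrary, $\{\Delta<\epsilon\}$ has logarithmic density $1$ for every $\epsilon>0$. Apply Lemma 4.2. ∎

*Proof of Theorem D(2).* By Lemma 4.2 and compactness, it suffices to prove the following. Let $R$ be a finite intersection of return sets, and let $\epsilon>0$. Then, given finitely many error sequences $\Delta$ and finitely many sets $E$, there are arbitrarily large products $y$ of two primes with
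$$y\in R,\qquad\Delta(y)<\epsilon,\qquad|m(E/y)-m(E)|<\epsilon$$
for all these $\Delta$ and $E$.

Take $\theta$ from Lemma 2.3. Let $\eta$ be small, and take $P$ from Lemma 5.2. Choose $p\in P$ and a prime $q\le N$ independently, with probabilities proportional to $1/p$ and $1/q$. Put $y=pq$. Bounds for ordinary averages over the primes pass to these weights by partial summation. As $N\to\infty$:

- $y\in R$ with probability at least $\theta-o(1)$, by Lemma 2.3;
- $\mathbb E\,\Delta(y)\le\eta+o(1)$, by Lemma 5.2;
- $\mathbb E\,|m(E/p)-m(E)|^2\le1/S\le\eta$, by (2.2);
- $\mathbb E\,|m(E/pq)-m(E/p)|^2=o(1)$, by (2.2) applied to $E/p$.

If $\eta$ is small enough in terms of $\theta$, $\epsilon$ and the number of conditions, then Markov's inequality shows that all the requirements hold with probability at least $\theta/2$ for large $N$. Since $y\to\infty$ in probability, the proof is complete. ∎

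## 6. Open questions

Lemma 5.1 uses the fact that the dilates of an element of $\mathcal V$ span a finite-dimensional space. This fails for functions such as $t^{3/2}\log\log t$.

**Question 6.1.** Which tuples of Hardy field functions of polynomial growth satisfy the conclusions of Theorems A and B?

Our method separates the product from the shifts, and Example 1.5 shows that this separation breaks down for linear shifts.

**Question 6.2.** Is $\{x,\ y,\ xy,\ x+y,\ x+[y^c]\}$ partition regular for non-integer $c>0$?

Hindman [H84] found a finite colouring for which no infinite set has all its elements, pairwise sums and pairwise products in one colour. Theorem C and Example 1.6 show that infinite configurations behave differently along $\mathcal V$ than along polynomials.

**Question 6.3.** Does Theorem B hold for an infinite sequence $x_1<x_2<\cdots$?
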